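\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{(H\arabic{hyp})}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\leb{\mathbf m}
\newcommand\sL{\mathscr L}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\ball{\mathcal B}
\newcommand\Id{\mathbf 1}
\newcommand\ve{\varepsilon}
\newcommand\nrec{n_{\mathrm{rec}}}
\newcommand\tmix{t_{\mathrm{mix}}}
\newcommand\Lip{\mathrm{Lip}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
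\DeclareMathOperator{\supp}{supp}

\title[Exponential mixing of piecewise expanding maps]{Exponential mixing of piecewise expanding maps: sharp hypotheses and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eslami proved exponential mixing, with explicit constants, for piecewise expanding maps of metric measure spaces under complexity, divisibility and linking hypotheses. We replace these by two conditions which, for maps with tame singularities, are also necessary. Our explicit bound on the mixing time is correct up to a factor $9$ and an additive logarithmic term. On a compact manifold the criterion becomes: the measure of the points that have not reached large scale by time $n$ decays exponentially, and any two open sets have intersecting images.
\end{abstract}

\maketitle

\section{Introduction}

A piecewise expanding map stretches sets and also cuts them, and its statistical behaviour depends on which effect prevails. For interval maps with finitely many smooth branches it is the stretching \cite{LY}. In higher dimensions, Tsujii \cite{Tsu} and Buzzi \cite{Buz} found piecewise $C^r$ expanding maps for which the cutting prevails. General theorems on exponential mixing therefore assume a bound on the cutting, expressed through the complexity of the singularities or the pressure of the boundary \cite{Che,Sau,BM,Tho,Liv2,AS}.

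Our starting point is the main theorem of Eslami \cite[Theorem 1]{Esl}, which is set in metric measure spaces and has explicit constants. We call its hypotheses (E1)--(E5). They are uniform expansion, bounded distortion, a complexity bound, divisibility of large sets, and a linking condition. The last one asks that any two sets of a definite size overlap after at most $N_\delta$ steps in a set of measure $\Delta$, along single inverse branches with Jacobian at least $\Gamma$. The resulting bound on the mixing time has order $N_\delta/(\Gamma\Delta^2)$. For an interval map with four branches it is about $10^{41}$. One would like to know which hypotheses are really needed, and whether an explicit bound can have the right order of magnitude. We address both questions.

We keep expansion and distortion as \ref{H1} and \ref{H2}. Complexity and divisibility are replaced by the recovery condition \ref{H3}. A complexity bound makes every small set grow within a fixed number of steps. Condition \ref{H3} allows a set of size $\ve$ to do anything for a time $O(\ln(1/\ve))$. The linking condition is replaced by \ref{H4}, which counts the overlap produced by all branches together, whatever its shape. The results are as follows.

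\begin{itemize}
\item Conditions \ref{H1}--\ref{H4} imply exponential mixing with explicit constants, with no assumption on the geometry of the space (Theorem \ref{main}).
\item For each map, the best bound on the mixing time given by this theorem is at most $9$ times the true value, plus a logarithmic term (Theorem \ref{sharp}).
\item Conditions \ref{H3} and \ref{H4} are necessary for exponential mixing, provided the singularities are tame (Theorem \ref{converse}). Tameness involves no comparison of cutting with expansion, and it cannot be omitted.
\item For a doubling measure and tame singularities, \ref{H3} is equivalent to an exponential tail for the first time at which a point reaches large scale. It is also equivalent to the existence of an inducing scheme with exponential tails (Theorem \ref{doubling}).
\end{itemize}

The price of necessity is that \ref{H3}, unlike (E3), concerns unboundedly many iterates. Proposition \ref{compare} derives our hypotheses from those of \cite{Esl} under mild conditions on the space, and shows that (E4) is then not needed for \ref{H3}.

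Explicit rates were obtained earlier with cones \cite{Liv1,Sau,GLBP}, by coupling on a given tower \cite{KKM}, and by combining a Lasota--Yorke inequality with a computation at finite resolution \cite{GNS}. For the four-branch map just mentioned, the estimate of \cite{GLBP} gives a mixing time of about $10^8$, as reported in \cite{Esl}. Theorem \ref{main} gives $10^3$ by hand.

That exponential tails lead to exponential mixing is known in other settings from Young \cite{You} and Gou\"ezel \cite{Gou}. Under (E3), inducing schemes with such tails are constructed in \cite{Esl,Esl2}. In the converse direction there are characterizations of exponential mixing for unimodal maps \cite{NS} and countable Markov shifts \cite{TZ}. Alves, Freitas, Luzzatto and Vaienti \cite{AFLV} construct towers from decay of correlations for an invariant measure, but for maps with singularities their tails are at best stretched exponential.

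The proof of Theorem \ref{main} is a coupling argument in the tradition of \cite{You,CD,Esl}. We measure regularity by integrated oscillation, as Keller \cite{Kel} and Saussol \cite{Sau} do, so no artificial chopping is needed. A density is split into smooth pieces, and each piece waits for a time depending on its scale. Such waiting times also appear in \cite{CD} and, for Markov chains, in \cite{MT}.

Sections \ref{sec:setting} and \ref{sec:statements} contain the hypotheses and the statements. Sections \ref{sec:iteration} and \ref{sec:coupling} prove Theorems \ref{main} and \ref{sharp}, and Sections \ref{sec:necessity} and \ref{sec:inducing} prove Theorems \ref{converse} and \ref{doubling}. Section \ref{sec:compare} makes the comparison with \cite{Esl}. Two examples close the paper.

\section{Setting}\label{sec:setting}

Let $(X,d)$ be a separable metric space and $\leb$ a locally finite Borel measure of full support. Integrals are taken with respect to $\leb$, and $\ball(x,t)$ is an open ball. We are given countably many disjoint open sets $O_h$, $h\in\cH$, covering $X$ mod $0$. The map $T$ sends each $O_h$ homeomorphically onto an open set, with inverse $h$, and both $T|_{O_h}$ and $h$ preserve null sets. The inverse branches of $T^n$ are written $h:T^nO_h\to O_h$, $h\in\cH^n$, with $\cH^0=\{\mathrm{id}\}$. We put $Jh=d(\leb\circ h)/d\leb$. The unit of length is chosen so that the following local hypotheses hold at scale $1$.

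\begin{hyp}[Uniform expansion]\label{H1}
There is $\Lambda\in(0,1)$ such that $d(hx,hy)\le\Lambda d(x,y)$ whenever $h\in\cH$, $x,y\in TO_h$ and $d(x,y)\le1$.
\end{hyp}

\begin{hyp}[Bounded distortion]\label{H2}
There are $\alpha\in(0,1]$ and $D\ge0$ such that $0<Jh(x)\le e^{Dd(x,y)^\alpha}Jh(y)$ whenever $h\in\cH^n$, $x,y\in T^nO_h$ and $d(x,y)\le1$.
\end{hyp}

As usual, it suffices to check \ref{H2} for $n=1$ with the constant $(1-\Lambda^\alpha)D$.

\begin{defin}[Depth]
For $I\subset X$ let $I_\ve=\{x:\ball(x,\ve)\subset I\}$ and $\partial_\ve I=I\setminus I_\ve$. For $h\in\cH^n$ and $x\in O_h$ let
\[
r_n(x)=\min\{1,\ d(T^nx,\,X\setminus T^nO_h)\}.
\]
In particular $r_0=1$.
\end{defin}

Thus, for $t\le1$, the inequality $r_n(x)\ge t$ says that the inverse branch leading back to $x$ is defined on all of $\ball(T^nx,t)$. Pulling such a ball back $j$ steps and using \ref{H1}, we get
\begin{equation}\label{concat}
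\min\{\Lambda^{-j}r_k(x),\,r_j(T^kx)\}\le r_{k+j}(x)\le r_j(T^kx).
\end{equation}

\begin{hyp}[Recovery in logarithmic time]\label{H3}
There are $q\in(0,1]$, $B\ge1$, $M\ge0$ and $A\ge1/\ln(1/\Lambda)$ such that, for every open set $I$ and all $\ve,t\in(0,1]$,
\[
\leb(I_\ve\cap\{r_n<t\})\le Bt^q\,\leb(I)\qquad\text{whenever } n\ge M+A\ln(1/\ve).
\]
\end{hyp}

A \emph{density} is an everywhere defined Borel function $f:X\to[0,\infty]$ with $\int f=1$. For $f\ge0$ we define, at every point,
\[
\sL^nf=\sum_{h\in\cH^n}f\circ h\cdot Jh\cdot\Id_{T^nO_h},\qquad
\cE_tf(x)=\inf_{\ball(x,t)}f .
\]
Put $p(t)=e^{-Dt^\alpha}(1-2Bt^q)$, and fix $\delta>0$ such that $p:=p(\delta)>0$.

\begin{defin}
A family $\cU$ of non-negative Borel functions is \emph{$\delta$-dense} if every density $F$ with $\int\cE_\delta F\ge p$ satisfies $F\ge p\sum_ic_iu_i$ a.e.\ for some countable convex combination of elements $u_i\in\cU$.
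\end{defin}

The main example is the family of normalized indicator functions of a partition into sets of diameter less than $\delta$ (Lemma \ref{dense}). When this partition is finite, the next hypothesis consists of finitely many inequalities.

\begin{hyp}[Overlap]\label{H4}
There are a $\delta$-dense family $\cU$, an integer $N\ge1$ and $\kappa\in(0,1]$ such that
\[
\int\min(\sL^Nu,\sL^N\tilde u)\ge\kappa\qquad\text{for all }u,\tilde u\in\cU.
\]
\end{hyp}

The constants in our estimates are
\begin{gather*}
\beta=\min(\alpha,q),\qquad B_1=D+2B,\qquad \nrec(Z)=M+1+\frac A\beta\ln(10240\,Z),\\
\gamma=p\kappa/2,\qquad \bar n=N+\nrec(17B_1/\gamma).
\end{gather*}

\section{Statement of the main results}\label{sec:statements}

Write $\osc_tf(x)=\sup_{\ball(x,t)}f-\cE_tf(x)$.

\begin{defin}
Let $Z\ge1$ and $\ve\in(0,1]$. A density $f$ is
\begin{itemize}
\item \emph{$Z$-regular} if $\int(f-\cE_tf)\le Zt^\beta$ for all $t\le1$;
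\item \emph{$\ve$-smooth} if $\int\osc_tf\le t/(2\ve)$ for all $t\le\ve$.
\end{itemize}
The \emph{mixing time} $\tmix(Z)$ is the least $n\ge1$ such that $\norm{\sL^nf-\sL^n\tilde f}_1\le1/2$ for all $Z$-regular $f$ and $\tilde f$.
\end{defin}

An $\ve$-smooth density is $\ve^{-\beta}$-regular. Regular densities take the place of the proper standard families of \cite{Esl}.

\begin{thm}\label{main}
Assume \ref{H1}--\ref{H4}. Then $\sL$ has a unique invariant density $\wp\in L^1$. If $f$ is $Z$-regular, and $\tilde f$ is either $Z$-regular or equal to $\wp$, then for all $n\ge0$
\begin{equation}\label{bound}
\norm{\sL^nf-\sL^n\tilde f}_1\le2\exp\Big(-\frac\gamma{\bar n}\big(n-N-\nrec(Z)\big)\Big).
\end{equation}
In particular
\begin{equation}\label{tbound}
\tmix(Z)\le N+\nrec(Z)+1+\frac{\bar n\ln4}{\gamma}.
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
Assume \ref{H1}--\ref{H3}, and choose $\delta$ so that $p\ge1/2$. Let $\cU$ be any $\delta$-dense family of $Z$-regular densities, where $Z\ge100B_1$; such a family exists for all large $Z$. Let $t_*$ be the infimum of the right side of \eqref{tbound} over the pairs $(N,\kappa)$ for which \ref{H4} holds with this family. Then
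\[
\tmix(Z)\le t_*\le9\big(\tmix(Z)+\nrec(Z)\big).
\]
\end{thm}

The best $N$ may be large. Proposition \ref{matrix} shows how to compute the overlap at such a time from far fewer iterates of $T$.

\begin{defin}
The map $T$ is \emph{exponentially mixing} if there are a density $\wp$ and constants $C>0$, $\theta\in(0,1)$ such that
\begin{equation}\label{expmix}
\norm{\sL^ng-\wp}_1\le C\ve^{-1}\theta^n
\end{equation}
for all $n$, all $\ve\in(0,1]$ and all $\ve$-smooth $g$. It has \emph{tame singularities} if there are $K,s\ge1$ and $b\in(0,1]$ such that
\begin{equation}\label{tame}
\leb(I_\ve\cap\{r_n<t\})\le K^n\ve^{-s}t^b\,\leb(I)
\end{equation}
for all $n\ge1$, all open $I$ and all $\ve,t\in(0,1]$.
\end{defin}

The constant $K$ may be arbitrarily large, and $b$ arbitrarily small.

\begin{thm}\label{converse}
Let $T$ satisfy \ref{H1} and \ref{H2} and have tame singularities. Then $T$ is exponentially mixing if and only if it satisfies \ref{H3} and \ref{H4}.
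\end{thm}

\begin{rem}
Tameness cannot be omitted. Take $x\mapsto2x$ mod $1$ on $(0,1)$ and subdivide its first branch at the points $1/\ln j$, $j\ge8$. The action on $L^1$ is unchanged. However $\leb(r_n<t)\ge c/\ln(1/t)$ for all $n\ge1$ and small $t$, so \ref{H3} fails.
\end{rem}

The criterion simplifies when $\leb$ is \emph{doubling}, that is, when $\leb(\ball(x,2r))\le C\leb(\ball(x,r))$ for all $x$ and $r$. Put $|E|=\sup_z\leb(E\cap\ball(z,1))$, and let $\norm f_\Lip$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$.

\begin{thm}\label{doubling}
Let $\leb$ be doubling, with the measures of unit balls bounded away from $0$ and $\infty$. Let $T$ satisfy \ref{H1} and \ref{H2} and have tame singularities. The following are equivalent.
\begin{enumerate}
\item[(i)] Hypothesis \ref{H3} holds.
\item[(ii)] For some $\delta_1\in(0,1]$, the sets $\cN_n=\{x: r_k(x)<\delta_1\text{ for }1\le k\le n\}$ satisfy $|\cN_n|\le C\theta^n$ with $\theta<1$.
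\item[(iii)] There is a (mod $0$)-partition $\cR$ of $X$ into open sets of diameter at most $1$, each containing a ball of a fixed radius, with the following property. Each $R\in\cR$ is partitioned mod $0$ into open sets $W$, each mapped by one branch of $T^{\tau(W)}$, $\tau(W)\ge1$, onto an element of $\cR$. Moreover $\int_Re^{\chi\tau}\le C\leb(R)$, with $\chi>0$ and $C$ independent of $R$.
\end{enumerate}
Furthermore, $T$ is exponentially mixing if and only if, for some density $\wp$ and some $\theta<1$,
\begin{equation}\label{lipmix}
\Big\|\sL^nf-\wp\int f\Big\|_1\le C\theta^n\norm f_\Lip\qquad\text{whenever }\diam\supp f\le1 .
\end{equation}
\end{thm}

\begin{cor}\label{manifold}
Let $X$ be a compact Riemannian manifold or a bounded Lipschitz domain, and let $\leb$ be the volume. Let $T$ have finitely many branches and satisfy \ref{H1} and \ref{H2}. Suppose that the boundary of each $TO_h$ has upper box dimension less than $\dim X$. Then there are a density $\wp$ and $\theta<1$ with
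\[
\Big|\int f\cdot g\circ T^n-\int f\int g\wp\Big|\le C\theta^n\norm f_\Lip\norm g_\infty\qquad\text{for all }f,g,n
\]
if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\leb(\cN_n)$ decays exponentially for some $\delta_1\in(0,1]$;
\item[(b)] any two non-empty open sets $U,U'$ satisfy $T^nU\cap T^nU'\neq\emptyset$ for some $n$.
\end{enumerate}
\end{cor}

Here $T^nU$ means $\bigcup_{h\in\cH^n}T^n(U\cap O_h)$.

We now compare our hypotheses with those of \cite{Esl}. There $\partial_\ve I$ is defined by the distance to the topological boundary of $I$, rather than to its complement. The two definitions agree when balls of radius at most $1$ are connected. Hypothesis (E3) provides $n_0$, $\ve_4$ and constants $\sigma_k$, with $(1+\sigma_{n_0})\Lambda^{n_0}<1$, such that
\begin{equation}\label{E3}
\sum_{h\in\cH^k}\leb\big(h(\partial_tT^k(I\cap O_h))\big)\le(1+\sigma_k)\,\leb(\partial_{\Lambda^kt}I)
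\end{equation}
for $1\le k\le n_0$, $t<\ve_4$ and all open $I$ with $\diam I\le\ve_4$.

\begin{prop}\label{compare}
Assume \ref{H1} and \ref{H2}. Suppose that $X$ is totally bounded, or that it is a doubling metric space (for example a subset of Euclidean space).
\begin{enumerate}
\item[(a)] Inequality \eqref{E3} alone implies tameness and \ref{H3}, with $q=1$.
\item[(b)] Suppose that balls of radius at most $1$ are connected, and that (E1)--(E5) hold with parameters $a_0$, $\ve_0=1$ and $B_0\ge1$. Then \ref{H3} and \ref{H4} hold with
\[
D=a_0,\quad q=1,\quad B=B_0,\quad \delta=\frac2{5B_0},\quad N=N_\delta,\quad\kappa=\frac{\Gamma\Delta}{\sup_x\leb(\ball(x,\delta))}.
\]
The density of any $(a_0,1,B_0)$-proper probability standard family is $B_1$-regular.
\end{enumerate}
\end{prop}

So the data of (E5), inserted in Theorem \ref{main}, give a mixing time of order $(N_\delta+\ln\frac1{\Gamma\Delta})/(\Gamma\Delta)$. See also Remark \ref{literal}. The larger gain comes from using all branches, as in Section \ref{sec:W}.

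\section{Iterations of densities}\label{sec:iteration}

The function $(x,t)\mapsto\cE_tf(x)$ is upper semicontinuous, hence Borel, and it is finite when $f$ is integrable. The operator $\cE_t$ is monotone and superadditive, and $\cE_t\Id_I=\Id_{I_t}$. Averaging over the radius gives a smoothing operator that works in any metric space:
\[
S_\eta f=\frac1\eta\int_\eta^{2\eta}\cE_vf\,dv .
\]

\begin{lem}\label{smoothing}
Let $f\ge0$ be integrable. Then $S_\eta f$ is non-increasing in $\eta$, and
\[
\cE_{2\eta}f\le S_\eta f\le\cE_\eta f,\qquad \osc_tS_\eta f\le\frac{2t}\eta f\quad(t\le\eta).
\]
\end{lem}

\begin{proof}
Only the last claim needs an argument. For $y\in\ball(x,t)$ and $v>t$ we have $\cE_{v+t}f(x)\le\cE_vf(y)\le\cE_{v-t}f(x)$. Hence
\[
\osc_tS_\eta f(x)\le\frac1\eta\int_\eta^{2\eta}(\cE_{v-t}f-\cE_{v+t}f)(x)\,dv\le\frac1\eta\int_{\eta-t}^{\eta+t}\cE_vf(x)\,dv\le\frac{2t}\eta f(x).\qedhere
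\]
\end{proof}

\begin{lem}\label{dense}
The following families are $\delta$-dense.
\begin{enumerate}
\item[(a)] The functions $u_R=\Id_R/\leb(R)$, where $R$ runs over a countable Borel (mod $0$)-partition with $\diam R<\delta$ and $0<\leb(R)<\infty$.
\item[(b)] The functions $V^{-1}\Id_{\ball(z,\delta')}$, $z\in X$, where $\delta'<\delta$ and $V=\sup_x\leb(\ball(x,\delta))$ is finite.
\item[(c)] The $(p\delta/8)$-smooth densities.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a density with $\int\cE_\delta F\ge p$. For (a), note that $F\ge\sum_R(\inf_RF)\Id_R\ge\cE_\delta F$ a.e.

For (b), partition $X$ into countably many Borel sets $R$ of diameter less than $\delta-\delta'$, choose $z_R\in R$, and put $c_R=\int_R\cE_\delta F$. If $y\in\ball(z_R,\delta')$ then $R\subset\ball(y,\delta)$, so $c_R\le\leb(R)F(y)$. Thus $\sum_Rc_R\Id_{\ball(z_R,\delta')}\le VF$, while $\sum_R c_R\ge p$.

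For (c), let $g=S_{\delta/2}F$. Then $g\le F$ and $\int g\ge p$, and $g/\int g$ is $(p\delta/8)$-smooth by Lemma \ref{smoothing}.
\end{proof}

\begin{lem}\label{pointwise}
Assume \ref{H1} and \ref{H2}. For $f\ge0$, $n\ge0$ and $t\le1$,
\[
\cE_t\sL^nf\ge e^{-Dt^\alpha}\sL^n\big(\Id_{\{r_n\ge t\}}\,\cE_{\Lambda^nt}f\big).
\]
\end{lem}

\begin{proof}
Let $y'\in\ball(y,t)$. If $h$ contributes to the right side at $y$, then $\ball(y,t)\subset T^nO_h$. So $hy'$ is defined, $d(hy,hy')<\Lambda^nt$, and
\[
f(hy')Jh(y')\ge e^{-Dt^\alpha}\cE_{\Lambda^nt}f(hy)\,Jh(y).
\]
Sum over these $h$ and take the infimum over $y'$.
\end{proof}

Until the end of Section \ref{sec:coupling} we assume \ref{H1}--\ref{H3}. Call a density $F$ \emph{proper} if $\int\cE_tF\ge p(t)$ for all $t\le1$. Since $1-p(t)\le Dt^\alpha+2Bt^q$, proper densities are $B_1$-regular. Properness need not be preserved by $\sL$, so we work with the class
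\[
\cP=\{F:\ \sL^nF\text{ is proper for every }n\ge0\}.
\]

\begin{lem}[Recovery of smooth densities]\label{growth}
If $g$ is $\ve$-smooth and $n\ge M+A\ln(1/\ve)$, then $\sL^ng\in\cP$.
\end{lem}

\begin{proof}
It suffices to show that $\sL^ng$ is proper for every such $n$. Let $\bar g(x)=\sup_{\ball(x,\ve)}g$. Then $\int\bar g\le3/2$, the sets $\{\bar g>v\}$ are open, and $\{g>v\}\subset\{\bar g>v\}_\ve$. Apply \ref{H3} to these sets and integrate over $v>0$. This gives
\[
\int_{\{r_n<t\}}g\le\tfrac32Bt^q .
\]
Also $\Lambda^n\le\ve$, so $\int(g-\cE_{\Lambda^nt}g)\le t/2\le\frac12Bt^q$. Hence $\int\Id_{\{r_n\ge t\}}\cE_{\Lambda^nt}g\ge1-2Bt^q$, and Lemma \ref{pointwise} finishes the proof.
\end{proof}

A regular density need not recover at any fixed time, but it does so at a random time with exponential tails. Put $\lambda_0=\beta/(4A)$.

\begin{lem}[Recovery of regular densities]\label{decomp}
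Every $Z$-regular density $f$ is a.e.\ equal to a countable convex combination $\sum_lw_lg_l$ of densities, for which there are integers $\tau_l\ge0$ with
\[
\sL^{\tau_l}g_l\in\cP,\qquad\sum_lw_le^{\lambda_0\tau_l}\le\tfrac12e^{\lambda_0\nrec(Z)}.
\]
\end{lem}

\begin{proof}
For $l\ge1$ define $\eta_l$ by $Z(2\eta_l)^\beta=4^{-l}$. Let $f_0=0$ and $f_l=S_{\eta_l}f$. The sequence $f_l$ increases and $\int(f-f_l)\le4^{-l}$. Put $w_l=\int(f_l-f_{l-1})\le4^{1-l}$ and $g_l=(f_l-f_{l-1})/w_l$, omitting the indices with $w_l=0$. Then $f=\sum w_lg_l$ a.e.

Since $\eta_{l-1}\ge4\eta_l$ for $l\ge2$, Lemma \ref{smoothing} gives $\int\osc_t(f_l-f_{l-1})\le5t/(2\eta_l)$ for $t\le\eta_l$. So $g_l$ is $\ve_l$-smooth with $\ve_l=w_l\eta_l/5$. By Lemma \ref{growth} we may take $\tau_l=\lceil M+A\ln(1/\ve_l)\rceil$. Now $\ve_l^{-\beta}\le10Z4^l/w_l$, and therefore
\[
\sum_lw_l\ve_l^{-\beta/4}\le(10Z)^{1/4}\sum_{l\ge1}4^{3(1-l)/4}\,4^{l/4}=(640Z)^{1/4}=\tfrac12(10240Z)^{1/4}.
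\]
As $e^{\lambda_0\tau_l}\le e^{\lambda_0(M+1)}\ve_l^{-\beta/4}$, the lemma follows.
\end{proof}

\section{Coupling}\label{sec:coupling}

\begin{lem}[Removing the overlap]\label{remove}
Assume also \ref{H4}. For $F,\tilde F\in\cP$ there are $(17B_1/\gamma)$-regular densities $F^*,\tilde F^*$ such that
\[
\sL^NF-\sL^N\tilde F=(1-\gamma)(F^*-\tilde F^*)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Let $H=\min(\sL^NF,\sL^N\tilde F)$. By $\delta$-density, $F\ge p\sum c_iu_i$ and $\tilde F\ge p\sum\tilde c_j\tilde u_j$. Hence
\[
\int H\ge p\sum_{i,j}c_i\tilde c_j\int\min(\sL^Nu_i,\sL^N\tilde u_j)\ge2\gamma .
\]
Both $\sL^NF$ and $\sL^N\tilde F$ are $B_1$-regular, and $\cE_\eta$ commutes with minima. So $\int(H-\cE_\eta H)\le2B_1\eta^\beta$. Choose $\eta$ with $2B_1\eta^\beta=\gamma$. Then $\int S_{\eta/2}H\ge\int\cE_\eta H\ge\gamma$. Take $c\in(0,1]$ such that $G=cS_{\eta/2}H$ has integral $\gamma$. Since $G\le H$, the functions
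\[
F^*=\frac{\sL^NF-G}{1-\gamma},\qquad\tilde F^*=\frac{\sL^N\tilde F-G}{1-\gamma}
\]
are densities.

We have $\gamma\le1/2$ and $\cE_t(\sL^NF-G)\ge\cE_t\sL^NF-G-\osc_tG$. For $t\le\eta/2$, Lemma \ref{smoothing} therefore gives
\[
\int(F^*-\cE_tF^*)\le2(B_1t^\beta+4t/\eta)\le(2B_1+8\eta^{-\beta})t^\beta .
\]
For $t>\eta/2$ the last expression exceeds $1$, so it is still an upper bound. Finally $2B_1+8\eta^{-\beta}\le17B_1/\gamma$. The same argument applies to $\tilde F^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A non-negative Lipschitz function with support of finite measure is, if integrable and non-zero, a multiple of a regular density. Such functions span a dense subspace of $L^1$. In particular $\cP\ne\emptyset$, by Lemma \ref{decomp}. Define
\[
\psi(k)=\sup_{F,\tilde F\in\cP}\tfrac12\norm{\sL^kF-\sL^k\tilde F}_1\quad(k\ge0),\qquad\psi(k)=1\quad(k<0).
\]
Let $\lambda=\gamma/\bar n$. Since $\bar n\ge4A/\beta$, we have $\lambda\le\lambda_0$. We claim that
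\begin{equation}\label{psi}
\psi(j)\le e^{-\lambda(j-N)}\qquad\text{for every integer }j.
\end{equation}

Suppose that \eqref{psi} holds for all $j\le k$, where $k\ge0$. Decompose two $Z$-regular densities as $f=\sum w_lg_l$ and $\tilde f=\sum\tilde w_i\tilde g_i$ by Lemma \ref{decomp}, and put $\tau_{li}=\max(\tau_l,\tilde\tau_i)$. Then $\sum w_l\tilde w_ie^{\lambda_0\tau_{li}}\le e^{\lambda_0\nrec(Z)}$. By Jensen's inequality the same holds with $\lambda$ in place of $\lambda_0$. Both $\sL^{\tau_{li}}g_l$ and $\sL^{\tau_{li}}\tilde g_i$ lie in $\cP$, so
\begin{equation}\label{step}
\tfrac12\norm{\sL^kf-\sL^k\tilde f}_1\le\sum_{l,i}w_l\tilde w_i\,\psi(k-\tau_{li})\le e^{-\lambda(k-N-\nrec(Z))}.
\end{equation}

Now \eqref{psi} is trivial for $j\le N$. If $j>N$ and it holds for all smaller integers, then Lemma \ref{remove} and \eqref{step} with $k=j-N$ give
\[
\psi(j)\le(1-\gamma)e^{-\lambda(j-N-\bar n)}=(1-\gamma)e^\gamma e^{-\lambda(j-N)}\le e^{-\lambda(j-N)}.
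\]
This proves \eqref{psi}. Hence \eqref{step} holds for all $k\ge0$, which is \eqref{bound} for two regular densities.

Since $\sL\cP\subset\cP$, \eqref{psi} shows that $\sL^kF$ is a Cauchy sequence for each $F\in\cP$. Its limit $\wp$ is invariant, does not depend on $F$, and satisfies $\norm{\sL^kF-\wp}_1\le2\psi(k)$. Repeating \eqref{step} with only $f$ decomposed gives \eqref{bound} for $\tilde f=\wp$. By approximation, $\sL^nf\to\wp\int f$ for every $f\in L^1$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A suitable family exists by Lemma \ref{dense}(c). The first inequality is \eqref{tbound}. For the second we may assume that $N:=\tmix(Z)$ is finite. Two densities satisfy $\int\min(f,\tilde f)=1-\frac12\norm{f-\tilde f}_1$, so \ref{H4} holds with this $N$ and $\kappa=3/4$. Then $\gamma\ge3/16$, $17B_1/\gamma\le Z$ and $\bar n\le N+\nrec(Z)$. As $\frac{16}3\ln4<7.4$, the right side of \eqref{tbound} is at most $8.4(N+\nrec(Z))+1\le9(N+\nrec(Z))$.
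\end{proof}

The overlap at a late time can be read off from the powers of a stochastic matrix. This is in the spirit of \cite{GNS}, but needs no Lasota--Yorke inequality.

\begin{prop}\label{matrix}
Take a partition as in Lemma \ref{dense}(a) whose densities $u_R$ are $Z$-regular. Fix $n\ge1$, and put
\[
P(R,R')=\frac{\leb(R\cap T^{-n}R')}{\leb(R)},\qquad\omega=B_1\delta^\beta+e^{-\lambda_0(n-\nrec(Z))}.
\]
Then for all $k\ge1$ and all $R,\tilde R$,
\[
\Big|\int\min(\sL^{kn}u_R,\sL^{kn}u_{\tilde R})-\sum_{R'}\min\big(P^k(R,R'),P^k(\tilde R,R')\big)\Big|\le2k\omega .
\]
\end{prop}

\begin{proof}
Decompose $u_R$ by Lemma \ref{decomp} and let $F=\sum_{\tau_l\le n}w_l\sL^ng_l$. By Markov's inequality and properness, $\int\cE_\delta F\ge1-\omega$. So the step function $\sum_{R'}(\inf_{R'}F)\Id_{R'}$ has integral at least $1-\omega$. It lies below both $\sL^nu_R$ and its conditional expectation $\sum_{R'}P(R,R')u_{R'}$. These two densities are therefore within $2\omega$ in $L^1$. By induction, $\sL^{kn}u_R$ is within $2k\omega$ of $\sum_{R'}P^k(R,R')u_{R'}$, and the claim follows.
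\end{proof}

For example, take a cubic grid on a torus, with $B_1\delta^\beta=1/(40N)$. Then $Z=O(N)$, and some $n=O(\ln N)$ determines the overlap at time $\lceil N/n\rceil n$ to within $1/10$.

\section{Necessity of the hypotheses}\label{sec:necessity}

From here on, $C$ and $c$ denote positive constants that may change from line to line.

\begin{proof}[Proof of Theorem \ref{converse}]
Assume \ref{H3} and \ref{H4}. Apply \eqref{bound} with $Z=\ve^{-\beta}$. Since $\gamma/\bar n\le\lambda_0$, we have $e^{\gamma\nrec(Z)/\bar n}\le CZ^{1/4}$, and \eqref{expmix} follows.

Conversely, assume \eqref{expmix}. Let $\mu=\wp\,\leb$ and $\Sigma_u=\{r_1<u\}$ for $u\le1$. Consider an open set $I$ with $\leb(I)<\infty$ and $\leb(I_\ve)>0$; for other sets there is nothing to prove. The function $g=S_{\ve/2}\Id_I$ lies between $\Id_{I_\ve}$ and $\Id_{I_{\ve/2}}$. By Lemma \ref{smoothing}, $g/\int g$ is $\ve'$-smooth with $\ve'=\ve\int g/(8\leb(I))$. Hence
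\begin{equation}\label{late}
\Big|\int_{T^{-k}\Sigma_u}g-\mu(\Sigma_u)\int g\Big|\le C\ve^{-1}\theta^k\leb(I).
\end{equation}
By \eqref{concat}, $T^{-k}\Sigma_u\subset\{r_{k+1}<u\}$ mod $0$. So tameness gives
\begin{equation}\label{early}
\int_{T^{-k}\Sigma_u}g\le C\ve^{-s}K^ku^b\,\leb(I).
\end{equation}

Define $\nu\in(0,1/2]$ by $(K/\theta)^\nu=\theta^{-1/2}$, and let $q=b\nu$. Using \eqref{late} and \eqref{early} for one fixed pair $(I,\ve)$, we find $\mu(\Sigma_u)\le C(K^ku^b+\theta^k)$ for all $k\ge0$. The choice $k=\lfloor b\ln(1/u)/\ln(K/\theta)\rfloor$ yields $\mu(\Sigma_u)\le Cu^q$. Moreover
\[
\min(\theta^k,K^ku^b)\le\theta^{k(1-\nu)}(K^ku^b)^\nu=\theta^{k/2}u^q .
\]
Taking the better of \eqref{late} and \eqref{early}, we obtain for all $I,\ve,k,u$
\[
\leb(I_\ve\cap T^{-k}\Sigma_u)\le C\big(1+\ve^{-s}\theta^{k/2}\big)u^q\,\leb(I).
\]
Iterating the first inequality of \eqref{concat} shows that
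\begin{equation}\label{union}
\{r_n<t\}\subset\bigcup_{k=0}^{n-1}T^{-k}\Sigma_{\Lambda^{n-1-k}t}.
\end{equation}
Summing over $k$, with $\theta_1=\max(\theta^{1/2},\Lambda^q)<1$, we get
\begin{equation}\label{loss}
\leb(I_\ve\cap\{r_n<t\})\le C\big(1+n\theta_1^n\ve^{-s}\big)t^q\,\leb(I).
\end{equation}
If $A$ is large, the bracket is bounded for $n\ge A\ln(1/\ve)$. This is \ref{H3}.

For \ref{H4}, fix any $\delta$ with $p>0$ and use the family of Lemma \ref{dense}(c). By \eqref{expmix}, for large $N$ all the densities $\sL^Nu$ are within $1/2$ of $\wp$. So \ref{H4} holds with $\kappa=1/2$.
\end{proof}

\section{Inducing schemes}\label{sec:inducing}

In this section we prove Theorem \ref{doubling}, under its assumptions. By doubling, $\leb(\ball(x,r))\ge cr^s$ for $r\le1$, after increasing $s$ if necessary. Thus $\cE_\ve f(x)\le C\ve^{-s}\int_{\ball(x,\ve)}f$, and Fubini's theorem gives
\begin{equation}\label{key}
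\int_E\cE_\ve f\le C\ve^{-s}|E|\int f\qquad(f\ge0,\ \ve\le1).
\end{equation}
It follows that tameness is equivalent, after changing $K$, to
\begin{equation}\label{tame2}
|\{r_n<t\}|\le K^nt^b\qquad(n\ge1,\ t\le1).
\end{equation}
Indeed, use \eqref{key} with $f=\Id_I$ in one direction, and \eqref{tame} with $I=\ball(z,2)$, $\ve=1$ in the other.

We shall use Christ's cubes \cite[Theorem 11]{Chr}. For a doubling measure there are $\xi\in(0,1)$, constants $b_1,c_1,C_1>0$, and for each $j\ge0$ a countable (mod $0$)-partition of $X$ into open sets, called cubes of generation $j$, with the following properties. Each cube of generation $j+1$ lies in a cube of generation $j$. Each cube $Q$ of generation $j$ has diameter at most $C_1\xi^j$, contains a ball of radius $c_1\xi^j$, and satisfies $\leb(\partial_{t\xi^j}Q)\le C_1t^{b_1}\leb(Q)$ for $t>0$. Decompositions of images along a grid are also used in \cite{AS}.

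\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
We fix a large $j_0$ below; in particular $2C_1\xi^{j_0}\le1$. The constants $C$ do not depend on $j_0$. Put $n_j=\lceil M+Aj\ln(1/\xi)\rceil$ and $q'=\min(q,b_1)$.

Let $Q$ be a cube of generation $j\ge j_0$, and let $n=n_j$. The open $\xi^j$-neighbourhood $I$ of $Q$ satisfies $Q\subset I_{\xi^j}$ and $\leb(I)\le C\leb(Q)$. Let $t\le1$ and $x\in Q\cap O_h$, $h\in\cH^n$. If $r_n(x)\ge t$ and $x\notin\partial_{\Lambda^nt}Q$, then $\ball(T^nx,t)\subset T^n(Q\cap O_h)$. By \ref{H3}, and since $\Lambda^n\le\xi^j$, this inclusion fails on a proportion at most $Ct^{q'}$ of $Q$.

Partition each open set $T^n(Q\cap O_h)$, mod $0$, by assigning to a point the cube of least generation $\ge j_0$ that contains the point and lies in the set. We call this operation a \emph{round}. Taking $t=2C_1\xi^{l-1}$, we see that for $l>j_0$ the proportion of $Q$ sent to cubes of generation $l$ is at most $C\xi^{q'l}$. Let $\chi=q'/(2A)$, and fix $j_0$ so large that
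\begin{equation}\label{drift}
e^D\sum_{l>j_0}C\xi^{q'l}e^{\chi n_l}\le\tfrac12 .
\end{equation}

Let $\cR$ consist of the cubes of generation $j_0$. Starting from $R\in\cR$, perform a round, stop on the cubes of generation $j_0$, and repeat on all the others. Let $Y_i\subset R$ be the set not stopped after $i$ rounds. On $Y_i$, let $t_i$ be the total time that will have elapsed at the end of round $i+1$. The set $Y_i$ is a union of pieces, each mapped onto a cube by one branch, and $t_i$ is constant on each piece. By \ref{H2}, such a branch changes proportions by a factor at most $e^D$. So \eqref{drift} gives
\[
\int_{Y_{i+1}}e^{\chi t_{i+1}}\le\tfrac12\int_{Y_i}e^{\chi t_i}.
\]
Hence almost every point is stopped. As $\tau=t_i$ on $Y_i\setminus Y_{i+1}$, we conclude that $\int_Re^{\chi\tau}\le2e^{\chi n_{j_0}}\leb(R)$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Choose $\delta_1\le1$ so that each $R$ contains a ball $\ball(z_R,3\delta_1)$, and choose $k$ with $\Lambda^k<\delta_1$. Let $\tau^{(i)}$ be the sum of the first $i$ return times. Let $R^*$ be the union of the cylinders of length $k$ of the induced map $T^\tau$ that meet $\ball(z_R,\delta_1)$. Then $R^*\subset\ball(z_R,2\delta_1)$ and $\leb(R^*)\ge c\,\leb(R)$. If $T^{\tau^{(i)}}x$ lies in some $R^*$, then $r_{\tau^{(i)}}(x)\ge\delta_1$.

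By the Markov property and \ref{H2}, the proportion of any $R$ on which this event fails for all $i=k,2k,\dots,jk$ is at most $(1-ce^{-D})^j$. For the same reasons, the proportion on which $\tau^{(jk)}>n$ is at most $(Ce^D)^{jk}e^{-\chi n}$. Take $j=\lfloor an\rfloor$ with $a>0$ small. Then $\leb(R\cap\cN_n)\le C\theta^n\leb(R)$ for some $\theta<1$. The sets $R$ that meet $\ball(z,1)$ lie in $\ball(z,2)$, so (ii) follows.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
It is enough to treat $t\le\delta_1$. Let $E_j=\cN_j\cap\{r_j<t\}$. A weighted geometric mean of (ii) and \eqref{tame2} gives $|E_j|\le C\theta^{j/2}t^q$ for some $q\in(0,1]$.

Suppose that $r_n(x)<t$. Let $k<n$ be the last time with $r_k(x)\ge\delta_1$; it exists because $r_0=1$. For $1\le j\le n-k$ we have $r_{k+j}(x)<\delta_1\le\Lambda^{-j}r_k(x)$. So \eqref{concat} forces $r_j(T^kx)=r_{k+j}(x)$, and hence $T^kx\in E_{n-k}$.

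Put $v_k=\min(\delta_1,\Lambda^{-k}\ve)$, so that $\Id_{I_\ve}\le\cE_{\Lambda^kv_k}\Id_I$. By Lemma \ref{pointwise} and \eqref{key},
\begin{align*}
\leb\big(I_\ve\cap\{r_k\ge\delta_1\}\cap T^{-k}E_{n-k}\big)&\le e^D\int_{E_{n-k}}\cE_{v_k}\sL^k\Id_I\\
&\le C(1+\Lambda^{ks}\ve^{-s})\,\theta^{(n-k)/2}\,t^q\,\leb(I).
\end{align*}
Summing over $k$ gives \eqref{loss} with $\theta_1=\max(\theta^{1/2},\Lambda^s)$, and therefore \ref{H3}.
\end{proof}

\begin{proof}[Equivalence of \eqref{expmix} and \eqref{lipmix}]
Let $f\ge0$ be non-zero, with $\norm f_\Lip\le1$ and $\diam\supp f\le1$. Then $\int\osc_tf\le Ct$ for $t\le1$, so $f/\int f$ is $(c\int f)$-smooth. Thus \eqref{expmix} implies \eqref{lipmix}.

Conversely, by doubling there is for each $t\le1$ a partition of unity $\{\phi_i\}$ with $\diam\supp\phi_i<t$, $\norm{\phi_i}_\Lip\le C/t$ and $\int\phi_i\ge ct^s$. If $g$ is $\ve$-smooth, the function $\sum_i(\inf_{\supp\phi_i}g)\phi_i$ lies between $\cE_tg$ and $g$. It is therefore within $t/\ve$ of $g$ in $L^1$. Applying \eqref{lipmix} to each $\phi_i$ gives
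\[
\norm{\sL^ng-\wp}_1\le2t/\ve+Ct^{-s-1}\theta^n .
\]
Now take $t=\theta^{n/(s+2)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{manifold}]
The volume is doubling. By \ref{H2} and total boundedness, the finitely many functions $Jh$, $h\in\cH$, are bounded. Hence $\sL^k1\le C^k$, and the assumption on the boundaries gives $\leb(\Sigma_t)\le Ct^b$ for some $b>0$. By \eqref{union}, \eqref{tame2} holds. By duality and a finite partition of unity, the stated decay of correlations is equivalent to \eqref{lipmix}. Theorems \ref{converse} and \ref{doubling} show that it implies (a). It implies (b) because the iterates of any two Lipschitz densities converge to the same limit.

Conversely, (a) gives \ref{H3}. Take the finitely many cubes $R$ of a generation with diameters less than $\delta$. The function $\sL^nu_R$ is positive on the open set $T^nR$. So by (b), each pair of cubes has positive overlap at some time. Overlaps do not decrease under $\sL$. Hence \ref{H4} holds, and $T$ is exponentially mixing.
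\end{proof}

\section{Complexity and linking}\label{sec:compare}

\begin{proof}[Proof of Proposition \ref{compare}]
For each $\rho>0$, the space has a partition of unity $\{\phi_i\}$ by uniformly Lipschitz functions whose supports have diameter at most $\rho$ and bounded overlap. Thus $\sum_i(\phi_i-\cE_u\phi_i)\le Lu$ for some $L=L(\rho)$. Since $\cE_u(\phi_ig)\ge\cE_u\phi_i\cdot\cE_ug$, every bounded $g\ge0$ satisfies
\begin{equation}\label{leibniz}
\sum_i\big(\phi_ig-\cE_u(\phi_ig)\big)\le(g-\cE_ug)+Lug .
\end{equation}
We also use the identity $g-\cE_ug=\int_0^\infty\Id_{\partial_u\{g>v\}}\,dv$. Given an open set $I$ of finite measure, let $f=\min(1,d(\cdot,X\setminus I)/\ve)$. Then $\Id_{I_\ve}\le f\le\Id_I$ and $\int(f-\cE_uf)\le u\,\leb(I)/\ve$.

(a) We follow the growth lemmas of \cite{Che,Esl}, with the partition of unity in place of chopping. For $h\in\cH^n$ let $g^h$ be $g\circ h$, extended by zero outside $T^nO_h$. Put
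\[
\Phi_n(g,t)=\sum_{h\in\cH^n}\int(g^h-\cE_tg^h)\,Jh .
\]
The integrands are subadditive in $g$. Fix $\rho\le\min(1,\ve_4)$ so small that the numbers $\vartheta_k=e^{D\rho^\alpha}(1+\sigma_k)\Lambda^k$ satisfy $\vartheta_{n_0}<1$. Let $1\le k\le n_0$, $t<\ve_4$ and $u=\Lambda^kt$. For $h\in\cH^n$, the sets $\{\phi_if^h>v\}$ are open and have diameter at most $\rho$. Integrating \eqref{E3} over these sets gives
\[
\Phi_k(\phi_if^h,t)\le(1+\sigma_k)\int\big(\phi_if^h-\cE_u(\phi_if^h)\big).
\]
On $\{\phi_if^h>0\}$, the function $Jh$ is within a factor $e^{D\rho^\alpha}$ of its supremum $J_{h,i}$ there. By the chain rule and \eqref{leibniz},
\begin{align*}
\Phi_{n+k}(f,t)&\le\sum_{h\in\cH^n}\sum_iJ_{h,i}\,\Phi_k(\phi_if^h,t)\\
&\le e^{D\rho^\alpha}(1+\sigma_k)\big(\Phi_n(f,u)+Lu\,\leb(I)\big).
\end{align*}
So $y_n=\sup_{t<\ve_4}\Phi_n(f,t)/t$ satisfies $y_{n+k}\le\vartheta_k(y_n+L\leb(I))$ and $y_0\le\leb(I)/\ve$. Hence $y_n\le C(1+\vartheta_{n_0}^{n/n_0}/\ve)\leb(I)$. Finally $\cE_tf^h$ vanishes on $\partial_tT^nO_h$, so
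\[
\leb(I_\ve\cap\{r_n<t\})\le\Phi_n(f,t)\le C\big(1+\vartheta_{n_0}^{n/n_0}/\ve\big)t\,\leb(I).
\]
After increasing $C$, the outer inequality is trivial for $t\ge\ve_4$. It gives both \ref{H3} and \eqref{tame}.

(b) To obtain the value $B=B_0$ we quote the iterated growth lemma of \cite[Section 5]{Esl}. Applied to the constant density on an open set $J$ of diameter at most $1$, it gives
\[
\leb(J\cap\{r_n<t\})\le\zeta_3(\vartheta/\Lambda)^n\leb(\partial_{\Lambda^nt}J)+\zeta_4t\,\leb(J)\qquad(t<1),
\]
with constants $\zeta_3$, $\vartheta<1$ and $\zeta_4<B_0$. Take $\rho=1$, integrate over the sets $J=\{\phi_if>v\}$, and sum over $i$. By \eqref{leibniz},
\[
\leb(I_\ve\cap\{r_n<t\})\le\big(\zeta_3\vartheta^n(\ve^{-1}+L)+\zeta_4\big)t\,\leb(I).
\]
This gives \ref{H3} with $B=B_0$ and $q=1$.

Hypothesis (E5) applies to all open sets $J$ with $\leb(J_{\delta_0})>0$, where $\delta_0=1/(3B_0)<\delta$. In particular it applies to balls of radius $\delta'\in(\delta_0,\delta)$. For two such balls $J,\tilde J$ it provides $k\le N_\delta$ and a set $\Omega$ with $\leb(\Omega)\ge\Delta$ and $\min(\sL^k\Id_J,\sL^k\Id_{\tilde J})\ge\Gamma\Id_\Omega$. Overlaps do not decrease under $\sL$, and $V$ is finite by the standing assumption of \cite{Esl}. So Lemma \ref{dense}(b) gives \ref{H4}.

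Lastly, a standard pair $(J,g)$ satisfies $\cE_t(g\Id_J)\ge e^{-a_0t^\alpha}g\Id_{J_t}$. So the density $F$ of a $B_0$-proper probability standard family has $\int\cE_tF\ge e^{-a_0t^\alpha}(1-B_0t)\ge p(t)$, and is $B_1$-regular.
\end{proof}

\begin{rem}\label{literal}
We do not claim that (E1)--(E5) imply \ref{H3} on spaces outside the scope of Proposition \ref{compare}. The bound of \cite{Esl} can nevertheless be lowered to order $N_\delta/(\Gamma\Delta)$ in its whole setting. In the coupling step of \cite[Section 6]{Esl}, one may subtract from the two weighted densities over $\Omega$ any constant that is at most half their infimum. For initial pairs of unit weight, these densities are at least $\Gamma e^{-a_0\ve_0^\alpha}/C_{ball}$ on $\Omega$. They are therefore at least $\Gamma e^{-2a_0\ve_0^\alpha}/C_{ball}$ on their domains. So the coupled weight can be taken to be $\frac12e^{-2a_0\ve_0^\alpha}\Gamma\Delta/C_{ball}$.
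\end{rem}

\section{Example 1: A nonlinear W-map}\label{sec:W}

The map considered in \cite{GLBP} and \cite[Section 8]{Esl} acts on $X=(0,1)$ with Lebesgue measure. It has break points $\frac9{40},\frac9{20},\frac9{16}$ and branches
\[
1-\tfrac{40}9x,\qquad2(x-\tfrac9{40}),\qquad-4(x-\tfrac9{16}),\qquad x^2+\tfrac{81}{112}x-\tfrac{81}{112}.
\]
We can take $\Lambda=112/207$, $\alpha=1$ and $D=1.28>2\Lambda^2/(1-\Lambda)$. By induction, every image $T^nO_h$ is $(0,1)$ or $(0,0.45)$.

If $\Lambda^n\le\ve$, each cylinder $O_h$, $h\in\cH^n$, that meets $I_\ve$ lies in $I$. The set $\{r_n<t\}$ occupies a proportion at most $e^{0.45D}t/0.45<4t$ of such a cylinder. So \ref{H3} holds with $q=1$, $B=4$, $M=0$ and $A=5/3$.

Take $\delta=1/100$, so that $p>0.908$. Use the partition into cylinders of $T^8$, which have length at most $\Lambda^8<\delta$. Each $\sL^8u_R$ is at least $e^{-D}$ on $(0,0.45)$. Hence \ref{H4} holds with $N=8$ and $\kappa=1/8$. This gives $\gamma>0.0567$ and $\bar n<37.7$. For $Z\le10^{10}$ we have $\nrec(Z)<55$, and Theorem \ref{main} yields
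\[
\norm{\sL^nf-\sL^n\tilde f}_1\le2e^{-(n-63)/670},\qquad\tmix(Z)<1000 .
\]
This covers the proper standard pairs of \cite{Esl}, whose formulas give $B_0\approx10^5$ for this map. We used the Markov property to check the hypotheses quickly, and made no attempt to optimize $N$ and $\kappa$.

\section{Example 2: Small sets that stay small}

Choose integers $1\le\ell_k\le k^2$ with $\ell_k\to\infty$. Partition $X=(0,1)$, mod $0$, into open intervals $J_{k,i}$, $k\ge1$, $1\le i\le\ell_k$, of length $c_02^{-k}$, where $c_0\le1$ is a normalizing constant. Let $T$ map each half of $J_{k,i}$ affinely onto $J_{k,i+1}$ if $i<\ell_k$, and onto $X$ if $i=\ell_k$.

Hypotheses \ref{H1} and \ref{H2} hold with $\Lambda=1/2$ and $D=0$. We have $\sL1\le2$ and $\leb(r_1<t)\le\sum_kk^2\min(2^{-k},2t)\le C\sqrt t$. So the singularities are tame, by \eqref{union} and \eqref{tame2}. Every non-empty open set contains a cylinder that is mapped onto $X$. As in the proof of Corollary \ref{manifold}, \ref{H4} therefore holds whenever \ref{H3} does.

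On $J_{k,i}$ we have $r_j\le2^{-k}$ for $1\le j\le\ell_k-i$, and $r_{\ell_k-i+1}=1$. Thus $\cN_n$ lies in the union of the $J_{k,i}$ with $\ell_k>n$. It contains $J_{k,1}$ mod $0$ whenever $\ell_k>n$ and $2^{-k}<\delta_1$. By Theorems \ref{converse} and \ref{doubling},
\[
T\text{ is exponentially mixing}\iff\ell_k=O(k).
\]
This illustrates that the logarithmic delay allowed in \ref{H3} is exactly the right one.

On the other hand, (E3) fails for every $n_0$ and every such sequence $\ell_k$. Indeed, take $I=J_{k,1}$ with $k$ large. For $n_0$ iterates and small $t$, inequality \eqref{E3} reads $2t\le2(1+\sigma_{n_0})\Lambda^{n_0}t$, which is false. Changing the exponent in the complexity bound would not help, because $\sL^{n_0}\Id_I$ is a translate of $\Id_I$ for these arbitrarily small intervals. With $\ell_k=k$ we obtain a map to which Theorem \ref{main} applies and the theorem of \cite{Esl} does not.

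\end{document}
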